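\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\EX}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\meas}{\operatorname{meas}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Poisson spacings for lacunary sequences]
{A short proof of Poisson spacing statistics for lacunary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
A sequence of integers $a(1),a(2),\dots$ is called {\em lacunary} if
$$
\liminf_{x\to\infty}\frac{a(x+1)}{a(x)}>1\;.
$$
The powers of $2$ and the Fibonacci numbers are examples. Rudnick and
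Zaharescu \cite{RZ2} proved that for almost every $\alpha$ the points
$$
\theta_x:=\alpha a(x),\qquad 1\le x\le N,
$$
taken modulo $1$ and viewed at the scale $1/N$, behave like independent
uniform points. We give a short proof of their theorem which uses neither
Fourier analysis nor any count of solutions of Diophantine equations.

Arrange the $N$ points in order on the circle $\T=\R/\Z$, and multiply the
gaps between them by $N$ to get the {\em normalized spacings}. The Poisson
model predicts the following as $N\to\infty$.
\begin{enumerate}
\item The blocks of $r$ consecutive normalized spacings have limiting density
$e^{-s_1-\dots-s_r}$. In particular the normalized distance from a point to
its $r$-th successor has limiting density $s^{r-1}e^{-s}/(r-1)!$.
\item An arc of length $\lambda/N$, placed uniformly at random, contains
exactly $k$ points with limiting probability $e^{-\lambda}\lambda^k/k!$.
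\end{enumerate}

\subsection{Results}
We reprove the two theorems of \cite{RZ2}.

\begin{thm}\label{thm:spacings}
If $a(x)$ is lacunary, then for almost every $\alpha$ the local spacing
statistics of $\alpha a(x)$ modulo $1$ are Poissonian. In particular
{\rm(1)} and {\rm(2)} hold.
\end{thm}

This is a consequence of a statement about correlations. For $k\ge2$ and a
bounded, compactly supported function $f$ on $\R^{k-1}$, put
\begin{align*}
F_N(y)&:=\sum_{m\in\Z^{k-1}}f(N(m+y)),\\
\Delta(x)&:=(a(x_1)-a(x_2),\dots,a(x_{k-1})-a(x_k)).
\end{align*}
The {\em $k$-level correlation sum} is
$$
R_k(f,N)(\alpha):=\frac1N
\sum_{\substack{1\le x_1,\dots,x_k\le N\\ \text{distinct}}}
F_N(\alpha\Delta(x))\;.
$$

\begin{thm}\label{thm:main}
Let $a(x)$ be lacunary. For all $\alpha$ outside a single null set,
$$
\lim_{N\to\infty}R_k(f,N)(\alpha)=\int_{\R^{k-1}}f
$$
for every $k\ge2$ and every $f\in C_c^\infty(\R^{k-1})$.
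\end{thm}

\subsection{Comparison with earlier proofs}
The case $k=2$ goes back to \cite{RZ1}. For general $k$, the proof in
\cite{RZ2} uses Poisson summation to reduce the variance of $R_k$ to the
number of solutions of
\begin{equation}\label{eq:dioph}
n\cdot\Delta(x)=n'\cdot\Delta(x'),
\end{equation}
an equation in $4k-2$ unknowns. The count takes five lemmas. It involves an
induction on the number of unknowns, a partition of the unknowns into blocks,
and a separate study of degenerate solutions. Chaubey and Yesha \cite{CY}
extended the theorem to real sequences. Their proof, the simplest earlier one
known to us, omits the computation of the mean and quotes
\cite[Proposition~7.1]{TY} for the passage to almost everywhere convergence,
but it keeps the whole counting argument.

Here \eqref{eq:dioph} does not appear. Points $\theta_x$ whose indices are far
apart are almost independent, whatever the arithmetic of the sequence.
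Relations such as $a(x+1)=2a(x)$ affect only tuples with two nearby indices,
and we discard these tuples without studying their joint distribution. We can
do so because few pairs of nearby indices give nearby points, and each such
pair lies in few contributing tuples. The first fact uses only that
$a(u)\ne a(v)$, and the second follows from the far-apart case. The resulting
variance bound, $O(N^{-1+\epsilon})$, is the same as in \cite{RZ2,CY}.

The ingredients have precedents. The near independence of widely separated
terms is classical, see \cite{Kac,ABT}, and treating distant and nearby
indices separately is usual in Poisson approximation \cite{AGG}. The bound for
the number of points in a short arc, and the idea of proving it by passing to
well separated indices, come from \cite[\S5]{RZ2}. There the bound serves to
interpolate between values of $N$ after the variance has been estimated. We
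reprove it in a few lines and use it to estimate the variance itself. In work
on the largest gap, and building on \cite{PS}, Peres and Yang
\cite[\S3]{PY1} compute the probability that a random arc is empty by
combining mixing for distant indices with a pair estimate for nearby ones. In
\cite{PY2} they average over small translations of $\alpha$, as we do in
Lemma~\ref{lem:indep}. Probabilistic methods have also been applied to the
pair correlation of the powers $\alpha^n$ \cite{AB}, and by Peres and Weiss to
an analogue of (2) for blocks of digits, see \cite{ABM}.

\subsection{Plan of the paper}
Section~\ref{sec:indep} evaluates sums over tuples of distant indices.
Section~\ref{sec:short} bounds the number of points in short arcs, and
Section~\ref{sec:var} combines the two to estimate the variance.
Section~\ref{sec:ae} deduces both theorems by standard arguments, which we
include for completeness.

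We write $\EX$ for the integral over $0\le\alpha\le1$ and $\|\cdot\|$ for the
distance to the nearest integer. Test functions may be assumed real. Implied
constants may depend on the sequence and on all fixed parameters and test
functions, but not on $N$ or $\alpha$.

\section{An independence lemma}\label{sec:indep}

\begin{lem}\label{lem:indep}
Let $Q\ge1$ and let $q_1,\dots,q_s$ be nonzero integers with
$|q_{i+1}|\ge Q|q_i|$. If $G$ is a smooth function on $\T^s$ whose first
partial derivatives are bounded by $K$, then
$$
\Bigl|\EX\,G(\alpha q_1,\dots,\alpha q_s)-\int_{\T^s}G\Bigr|
\le\frac{s^2K}{Q}\;.
$$
\end{lem}

\begin{proof}
Let $0\le t\le1$. By periodicity, the shift $\alpha\mapsto\alpha+t/q_s$ does
not change the expectation. It adds $t$ to the last argument of $G$ and moves
each of the others by at most $1/Q$. So the expectation is within $sK/Q$ of
$$
\EX\,G(\alpha q_1,\dots,\alpha q_{s-1},\alpha q_s+t)\;.
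$$
Averaging over $t$ replaces $G$ by its integral in the last variable, which is
a function on $\T^{s-1}$ with the same bound on its derivatives. After $s$ such
steps we reach $\int G$.
\end{proof}

Fix $0<\delta<1$ and put
$$
L:=\lceil N^\delta\rceil\;.
$$
There is a constant $c>1$ such that, once $N$ is large, $a(x+1)/a(x)\ge c$ for
all $x\ge L$. From now on $N$ is large, and an {\em index} means an integer in
$[1,N]$. Call a tuple of indices $(x_1,\dots,x_s)$ {\em spread} if any two of
the numbers $0,x_1,\dots,x_s$ differ by at least $L$.

All but $O(LN^{s-1})$ of the $N^s$ tuples are spread. After sorting its
entries, we may apply Lemma~\ref{lem:indep} to each spread tuple with $Q=c^L$.
Since $N^{s+1}c^{-L}\to0$, it follows that for smooth $G$ with first
derivatives $O(N)$,
\begin{equation}\label{eq:spread}
\EX\sum_{x\text{ spread}}G(\theta_{x_1},\dots,\theta_{x_s})
=\bigl(N^s+O(LN^{s-1})\bigr)\int_{\T^s}G+O(1)\;.
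\end{equation}

For $f\in C_c^\infty(\R^{k-1})$, the function
\begin{equation}\label{eq:G}
G_f(t_1,\dots,t_k):=F_N(t_1-t_2,\dots,t_{k-1}-t_k)
\end{equation}
is $O(1)$, has first derivatives $O(N)$, and has integral $N^{1-k}\int f$ over
$\T^k$. Hence the spread part of the correlation sum,
$$
S_k(f,N):=\frac1N\sum_{x\text{ spread}}F_N(\alpha\Delta(x)),
$$
satisfies, for every $k\ge2$,
\begin{equation}\label{eq:mean}
\EX\,S_k(f,N)=\int f+O(L/N)\;.
\end{equation}

\section{Points in short arcs}\label{sec:short}

Fix $\rho>0$, and say that the indices $u,v$ {\em collide} if
$\|\theta_u-\theta_v\|\le\rho/N$. Every index collides with itself. Call $u$
{\em bad} if $u<L$, or if $u$ collides with an index $v$ such that $u<v<u+L$.
Define two functions of $\alpha$:
\begin{align*}
B&:=\text{the number of bad indices},\\
D&:=\max_u\#\{v: v\text{ collides with }u\}.
\end{align*}
Thus $0\le B\le N$ and $1\le D\le N$. The next lemma says that both are
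typically $O(L)$.

\begin{lem}\label{lem:short}
For each fixed $r\ge0$ we have $\EX\bigl((L+B)D^r\bigr)\ll L^{r+1}$.
\end{lem}

\begin{proof}
If $L\le u<v$, then $a(v)-a(u)$ is a nonzero integer, so $u$ and $v$ collide
on a set of $\alpha$ of measure at most $2\rho/N$. Therefore
\begin{equation}\label{eq:B}
\EX\,B\le L+NL\cdot\frac{2\rho}N\ll L\;.
\end{equation}

Fix an integer $p\ge(r+2)/\delta$ and a nonnegative
$g\in C_c^\infty(\R^{p-1})$ which equals $1$ on $[-2\rho,2\rho]^{p-1}$.
Suppose that $D\ge2pL$, so that at least $2pL$ indices collide with some $u$.
Build a spread $p$-tuple from these indices, one entry at a time. At each step
at most $L+2(p-1)L$ candidates are too near to $0$ or to an earlier entry, so
at least $L$ remain. This gives at least $L^p$ spread tuples. Each has
$\|\theta_{x_i}-\theta_{x_{i+1}}\|\le2\rho/N$ for all $i$, and so
$S_p(g,N)\ge L^p/N$. By Markov's inequality and \eqref{eq:mean},
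$$
\meas\{\alpha\in[0,1]:D\ge2pL\}\le\frac N{L^p}\,\EX\,S_p(g,N)\ll N^{-r-1}\;.
$$
Since $(L+B)D^r\le2N^{r+1}$, this set contributes $O(1)$ to the expectation.
On its complement $D^r\ll L^r$, and \eqref{eq:B} finishes the proof.
\end{proof}

\section{Bounding the variance}\label{sec:var}

\begin{prop}\label{prop:var}
For $k\ge2$, $f\in C_c^\infty(\R^{k-1})$ and $0<\epsilon<1$,
$$
\EX\Bigl(R_k(f,N)-\int f\Bigr)^2\ll N^{-1+\epsilon}\;.
$$
\end{prop}

\begin{proof}
Write $R=R_k(f,N)$, $S=S_k(f,N)$ and $I=\int f$. Take
$\delta=\epsilon/(2k-1)$, and choose $\rho$ so that
$|y_1|+\dots+|y_{k-1}|\le\rho$ on the support of $f$. Say that a $k$-tuple of
indices $x$ {\em contributes} if $F_N(\alpha\Delta(x))\ne0$. Any two entries
of such a tuple collide. Hence
\begin{equation}\label{eq:degree}
\text{each index lies in at most $kD^{k-1}$ contributing tuples.}
\end{equation}

\medskip
\noindent{\bf Step 1:} {\em Replacing $R$ by $S$.}
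A contributing tuple which has distinct entries but is not spread contains a
bad index. So \eqref{eq:degree} gives $|R-S|\ll BD^{k-1}/N$. As $B\le N$,
\begin{equation}\label{eq:step1}
(R-S)^2\ll\frac{BD^{2k-2}}N\;.
\end{equation}

\medskip
\noindent{\bf Step 2:} {\em The second moment of $S$.}
Expand $S^2$ as a sum over pairs $x,x'$ of spread $k$-tuples. If the
$2k$-tuple $(x,x')$ is not spread, then $|u-v|<L$ for some entry $u$ of $x$
and some entry $v$ of $x'$. There are at most $2NL$ choices of $(u,v)$, so by
\eqref{eq:degree} there are $O(NLD^{2k-2})$ nonzero terms of this kind. Thus
$$
S^2=\frac1{N^2}\sum_{(x,x')\text{ spread}}
F_N(\alpha\Delta(x))F_N(\alpha\Delta(x'))
+O\Bigl(\frac{LD^{2k-2}}N\Bigr)\;.
$$
Apply \eqref{eq:spread} with $s=2k$ to the function $G_f(t)G_f(t')$, whose
integral is $N^{2-2k}I^2$. It shows that the first term on the right has
expectation $I^2+O(L/N)$. Using \eqref{eq:mean} and $D\ge1$, we get
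\begin{equation}\label{eq:step2}
\EX(S-I)^2=\EX(S^2)-2I\,\EX(S)+I^2\ll\frac{\EX(LD^{2k-2})}N\;.
\end{equation}

Now \eqref{eq:step1}, \eqref{eq:step2} and Lemma~\ref{lem:short} give
\[
\EX(R-I)^2\ll\frac{\EX\bigl((L+B)D^{2k-2}\bigr)}N
\ll\frac{L^{2k-1}}N\ll N^{-1+\epsilon}\;.\qedhere
\]
\end{proof}

\section{Convergence almost everywhere}\label{sec:ae}

\subsection{Proof of Theorem~\ref{thm:main}}
We prove convergence along the squares and then use monotonicity. This is a
standard device, compare \cite{RS} and \cite[Proposition~7.1]{TY}. By
periodicity we may take $\alpha\in[0,1]$.

Proposition~\ref{prop:var} with $\epsilon=1/4$ shows that
$\sum_j(R_k(f,j^2)-\int f)^2$ has finite expectation. Hence, for each fixed
$k$ and $f\in C_c^\infty(\R^{k-1})$,
\begin{equation}\label{eq:squares}
R_k(f,j^2)\to\int f\qquad(j\to\infty)
\end{equation}
for almost every $\alpha$.

A {\em box} is a product of bounded intervals of positive length. Write
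$J'\Subset J$ if the closure of $J'$ lies in the interior of $J$. For every
$k$ and every pair of boxes $J'\Subset J$ in $\R^{k-1}$ with rational
vertices, choose a smooth $f$ with $\one_{J'}\le f\le\one_J$. Outside one null
set, \eqref{eq:squares} holds for all of these countably many functions. Fix
$\alpha$ outside that set. Since $R_k$ is monotone in $f$, we have
$R_k(\one_J,j^2)\to\vol J$ for every box $J$.

The number $NR_k(\one_J,N)$ counts the pairs $(x,m)$ for which $x$ has
distinct entries in $[1,N]$, $m\in\Z^{k-1}$, and $m+\alpha\Delta(x)\in J/N$.
Take boxes $J^-\Subset J\Subset J^+$. If $j^2\le N<(j+1)^2$ and $j$ is large,
then $J^-/j^2\subset J/N\subset J^+/(j+1)^2$, and therefore
$$
j^2R_k(\one_{J^-},j^2)\le NR_k(\one_J,N)
\le(j+1)^2R_k(\one_{J^+},(j+1)^2)\;.
$$
Divide by $N$, let $N\to\infty$, and then let $\vol J^\pm\to\vol J$. This
gives $R_k(\one_J,N)\to\vol J$. Approximating from above and below by step
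functions, we conclude that $R_k(f,N)\to\int f$ for every compactly supported
Riemann integrable $f$, and in particular for every
$f\in C_c^\infty(\R^{k-1})$. \qed

\subsection{Proof of Theorem~\ref{thm:spacings}}
That correlations determine spacings is well known, see
\cite[Appendix~A]{KR}. We recall why, keeping the same $\alpha$.

Choose an index $u$ uniformly at random, and consider the points
$N(\theta_v-\theta_u+m)$ with $v\ne u$ an index and $m\in\Z$. Let
$X_1,\dots,X_r$ count these points in disjoint bounded intervals
$J_1,\dots,J_r$. For large $N$, the joint factorial moment of the $X_i$ of
order $(k_1,\dots,k_r)\ne0$ equals $R_k(f,N)$. Here $k=1+\sum k_i$, and $f$ is
the indicator of the image of $J_1^{k_1}\times\dots\times J_r^{k_r}$ under the
unimodular map
$$
(t_1,\dots,t_{k-1})\mapsto(-t_1,\,t_1-t_2,\,\dots,\,t_{k-2}-t_{k-1})\;.
$$
So this moment tends to $\prod|J_i|^{k_i}$. By the method of moments, the
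$X_i$ converge jointly to independent Poisson variables with means $|J_i|$.
In other words, the configuration seen from $\theta_u$ converges in law to the
Poisson process of intensity one. In particular it has a point at $0$ with
probability $o(1)$, and its first $r$ positive points converge in law to the
partial sums of $r$ independent exponential variables of mean one. This
gives (1).

The number of points in a random arc of length $\lambda/N$ has mean $\lambda$.
For $k\ge2$ and large $N$, its $k$-th factorial moment is $R_k(f,N)$ with
$$
f(y)=\meas\{t:\ t,\ t-y_1,\ \dots,\ t-y_1-\dots-y_{k-1}\in[0,\lambda]\}\;.
$$
This $f$ is continuous, has compact support, and has integral $\lambda^k$. The
method of moments now gives (2). \qed

\begin{remark}
The same proof gives the theorem of \cite{CY} on real lacunary sequences. Let
$\EX$ be the integral over any fixed unit interval. The shift by $t/q_i$ in
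Lemma~\ref{lem:indep} now costs an extra $2\sup|G|/|q_i|$. This is $O(c^{-L})$
in each of our applications, because $G=O(1)$ and $|q_i|\ge|a(L)|\gg c^L$. In
\eqref{eq:B} we have $|a(v)-a(u)|\ge1$ for large $N$, so a collision has
measure at most $4\rho/N$. Nothing else changes.
\end{remark}

\begin{remark}
For integer sequences the gap condition was used in two ways only. The terms
are eventually distinct and nonzero, and for each $\delta$ the ratios
$|a(v)/a(u)|$ with $L\le u\le v-L$ and $v\le N$ eventually exceed any fixed
power of $N$. Both theorems therefore also hold for a finite union of lacunary
sets of positive integers, listed in increasing order, such as
$\{2^n\}\cup\{2^n+1\}$.
\end{remark}

\end{document}
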